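\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[Large deviations for semimartingales: a short proof]
{A short proof of the large deviation principle for semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Large deviations, Semimartingale, Skorokhod space, Cumulant,
Exponential martingale.}
\subjclass{60F10}

\begin{abstract}
We give a short proof of the Liptser--Pukhalskii large deviation
principle for weak solutions of It\^o equations with small Wiener and
Poisson noise and with path-dependent coefficients of linear growth. One
deterministic lemma shows that the level sets of the rate function are
compact and reduces the upper bound for any closed set to a finite union
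bound. The lower bound comes from comparing four exponential martingales.
Exponential tightness and Girsanov's theorem are not used.
\end{abstract}

\maketitle

\noindent Main notations
\[
\begin{array}{ll}
D, & \text{the real c\`adl\`ag functions on $[0,\infty)$, with the
Skorokhod topology};\\
C, & \text{the continuous functions in $D$};\\
X^*_t,\ X^*_{t-}, & \sup_{s\le t}|X_s|,\ \sup_{s<t}|X_s|;\\
B_T(\phi,\delta), & \text{the tube }\{X\in D:(X-\phi)^*_T\le\delta\};\\
\Ex,\ \ind, & \text{expectation under $P$, indicator function};\\
\text{a.e.}, & \text{with respect to Lebesgue measure in $t$}.
\end{array}
\]

\section{\bf Setting, earlier work, method}

\noindent{\bf 1.} For each $n\ge1$, let $X^n$ be a weak solution, on a
stochastic basis $(\Omega,\mathcal F,\mathbb F^n,P)$, of
\begin{multline}\label{sde}
X^n_t=x+\int_0^ta(s,X^n)\,ds+\frac1{\sqrt n}\int_0^tb(s,X^n)\,dW^n_s\\
+\frac1n\int_0^t\!\!\int_Ef(s,X^n,u)\,[p^n-q^n](ds,du).
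\end{multline}
Here $x\in\R$, $W^n$ is a Wiener process, and $p^n$ is an integer-valued
random measure with marks in a Blackwell space $(E,\mathcal E)$. Its
compensator is $q^n(dt,du)=n\,dt\,q(du)$, so $q$ is $\sigma$-finite. The
coefficients are predictable for the canonical filtration of $D$. In
particular, their values at time $t$ depend only on the path up to $t$.
They are subject to two standing conditions.

\smallskip
{\bf I} (linear growth). There are a nondecreasing $l_t\ge0$ and a
measurable $h(u)\ge0$ such that, for all $X\in D$, $u\in E$ and a.e.\ $t$,
\[
|a(t,X)|\vee|b(t,X)|\le l_t(1+X^*_{t-}),\qquad
|f(t,X,u)|\le h(u)\,l_t(1+X^*_{t-}),
\]
and $K(\lambda)=\int_E(e^{\lambda h}-1-\lambda h)\,dq$ is finite for all
$\lambda\in\R$.

\smallskip
{\bf II} (continuity at continuous paths). If $\phi\in C$, $Y^k\in D$ and
$(Y^k-\phi)^*_T\to0$, then for every $u\in E$ and a.e.\ $t\le T$,
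\[
a(t,Y^k)\to a(t,\phi),\quad b(t,Y^k)\to b(t,\phi),\quad
f(t,Y^k,u)\to f(t,\phi,u).
\]

In all our conditions the exceptional set of $t$ may depend on the other
data. Truncating the coefficients at the bounds in {\bf I} changes them,
for each path, only on a $dt$-null or $dt\,q(du)$-null set. This affects
neither \eqref{sde} nor any hypothesis or conclusion below. We therefore
assume that the bounds in {\bf I} hold for every $t$.

The large deviation principle for \eqref{sde} is due to Liptser and
Pukhalskii \cite{LP}, who extended the Markov theory of Wentzell and
Freidlin \cite{FW}. They obtain exponential tightness from an Aldous-type
criterion and bounds on moments of order $2n$. They then prove local
estimates, computing the characteristics of $X^n$ under a new measure, and
pass to global estimates through a large deviation analogue of Prokhorov's
theorem and an analysis of the Skorokhod metric.

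Later approaches rest on general theories. Puhalskii \cite{P01,P04}
establishes exponential tightness and identifies the rate function through
a maxingale problem. De Acosta \cite{dA1,dA2} derives abstract bounds from
the exponential identity that we also use, with exponential tightness to
be verified separately. The weak convergence method \cite{BDM,CF} uses a
variational representation, strong solutions, and uniqueness for a
controlled limit equation. The last two are not assumed here.

Our purpose is to prove the theorem of \cite{LP} directly. From stochastic
analysis we take only It\^o's formula and the basic properties of
nonnegative local martingales. Section 2 states the results and Section 3
collects two preliminary lemmas. Sections 4 and 5 give the upper and lower
bounds, and Section 6 puts them together.

\medskip
\noindent{\bf 2.} The sequence $X^n$ obeys the \emph{large deviation
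principle} in $D$ with rate function $I:D\to[0,\infty]$ if the sets
$\{I\le c\}$, $c\ge0$, are compact and
\[
\varlimsup_n\frac1n\log P(X^n\in F)\le-\inf_FI,\qquad
\varliminf_n\frac1n\log P(X^n\in O)\ge-\inf_OI
\]
for all closed $F$ and open $O$. All we need about the Skorokhod topology
is that it is metrizable and weaker than the topology of locally uniform
convergence \cite[Ch.~VI, \S1]{JS}.

The method is as follows. Each step function $\lambda$ defines an
inequality on paths, which $X^n$ violates with probability at most
$e^{-nc}$. We show that paths satisfying more and more of these
inequalities have a subsequence converging to a point of $\{I\le c\}$.
Hence finitely many of the inequalities exclude any closed set disjoint
from $\{I\le c\}$. Linear growth is handled inside this deterministic
statement by a doubling argument. For the lower bound we tilt $P$ towards
a given path, and control the three ways in which the tilt can fail by
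three slightly different tilts.

Several ingredients are borrowed, and are proved again below. The
exponential martingales, the feedback tilt and the use of finitely many
linear test functionals go back to \cite{FW}; see also \cite{DEW}. The
square integrability argument in Lemma \ref{mart}, the duality in Step 3
of Lemma \ref{compact}, and the truncation in Theorem \ref{lower} follow
\cite{LP}. Controlling a tilted measure by a further tilt is the device of
the G\"artner--Ellis theorem \cite[\S2.3]{DZ}, which was carried over to
nonconvex rate functions in \cite{dA1,dA2}. Lemma \ref{compact} has the
form of a compactness and lower limit statement in $\Gamma$-convergence;
for the general link with large deviations see \cite{M}. Our contribution
is to obtain all the compactness path by path, from the same inequalities
that give the upper bound, so that the whole proof uses a single family of
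martingales.

\section{\bf Cumulant. Rate function. Main results}

\noindent{\bf 1.} The cumulant, its derivative and its Legendre--Fenchel
transform are
\begin{gather*}
G(\lambda;t,X)=\lambda a(t,X)+\frac{\lambda^2}2b^2(t,X)
+\int_E\big(e^{\lambda f(t,X,u)}-1-\lambda f(t,X,u)\big)q(du),\\
g(\lambda;t,X)=G'_\lambda(\lambda;t,X),\qquad
H(y;t,X)=\sup_{\lambda\in\R}[\lambda y-G(\lambda;t,X)]\ge0 .
\end{gather*}
If $\phi_0=x$ and $\phi$ is absolutely continuous on $[0,T]$, put
\[
I_T(\phi)=\int_0^TH(\dot\phi_t;t,\phi)\,dt .
\]
For all other $\phi\in D$ put $I_T(\phi)=\infty$. Let
$I(\phi)=\sup_TI_T(\phi)$, which is the same integral over $[0,\infty)$.

\medskip
\noindent{\bf 2.} The lower bound needs two more conditions. Both are
imposed on every pair $(T,\phi)$ with $I_T(\phi)<\infty$.

\smallskip
{\bf III} (solvability). There are $\gamma>0$, positive numbers
$r_1,r_2,\dots$ and a function $\Lambda$ such that, whenever $|y|\le N$
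and $X\in B_T(\phi,\gamma)$,
\[
g(\Lambda(y;t,X);t,X)=y,\qquad|\Lambda(y;t,X)|\le r_N
\qquad\text{for a.e. }t\le T.
\]

{\bf IV} (domination). With
$\phi^N_t=x+\int_0^t\dot\phi_s\ind(|\dot\phi_s|\le N)\,ds$,
\[
\int_0^T\sup_NH(\dot\phi_t;t,\phi^N)\,dt<\infty .
\]

Since $g$ is nondecreasing in $\lambda$, condition {\bf III} with
$y=\pm N$ gives, for every $X\in B_T(\phi,\gamma)$,
\begin{equation}\label{steep}
g(-r_N;t,X)\le-N,\qquad g(r_N;t,X)\ge N\qquad\text{for a.e. }t\le T.
\end{equation}
We use {\bf III} only through \eqref{steep}.

\medskip
\noindent{\it Remark.} In \cite{LP}, $\Lambda$ must also be predictable
and continuous in $X$. So the hypotheses of \cite{LP} imply ours, and the
next two theorems contain Theorems 2.1 and 2.2 of that paper.

\begin{theorem}\label{main}
Under conditions {\bf I}--{\bf IV}, the sequence $X^n$ obeys the large
deviation principle in $D$ with rate function $I$.
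\end{theorem}

\begin{theorem}\label{poisson}
Suppose that $b=0$ and $f>0$ for a.e.\ $t$, that $q(E)<\infty$, and that
\begin{equation}\label{ode}
\dot\psi_t=a(t,\psi)-\int_Ef(t,\psi,u)\,q(du),\qquad\psi_0=x,
\end{equation}
has exactly one solution $\psi$. Then in Theorem \ref{main} condition
{\bf III} need not be imposed on the pairs $(T,\phi)$ with $\phi=\psi$ on
$[0,T]$.
\end{theorem}

\section{\bf Exponential martingales}

\noindent{\bf 1.} For $z\ge0$ put
$\Gamma_T(z)=l_Tz+(l_Tz)^2/2+K(l_Tz)$. This function is finite and
nondecreasing.

\begin{lemma}\label{cum}
{\rm(a)} For $t\le T$ we have
$|G(\lambda;t,X)|\le\Gamma_T(|\lambda|(1+X^*_{t-}))$. The function $G$ is
convex and twice differentiable in $\lambda$, and $g$ and
$G''_{\lambda\lambda}$ are bounded when $\lambda$, $t$ and $X^*_{t-}$ are.

{\rm(b)} If $\phi\in C$ and $(Y^k-\phi)^*_T\to0$, then for a.e.\ $t\le T$
and every $r$,
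\[
\sup_{|\lambda|\le r}|G(\lambda;t,Y^k)-G(\lambda;t,\phi)|\to0 .
\]

{\rm(c)} If $g(-r;t,X)\le y\le g(r;t,X)$, the supremum defining
$H(y;t,X)$ is attained in $[-r,r]$.
\end{lemma}

\begin{proof}
The bound on $G$ follows from {\bf I} and
$0\le e^z-1-z\le e^{|z|}-1-|z|$. For $\theta\ge0$ we have
\[
\int_Eh^2e^{\theta h}\,dq\le2\int_Ee^{\theta h}(e^h-1-h)\,dq
\le2K(\theta+1).
\]
This justifies differentiation under the integral and bounds
$G''_{\lambda\lambda}=b^2+\int_Ef^2e^{\lambda f}dq\ge0$. As $g=a$ at
$\lambda=0$, it also bounds $g$.

By {\bf II} and Fubini's theorem, for a.e.\ $t\le T$ the coefficients
converge for $q$-almost all $u$. For such $t$, dominated convergence gives
$G(\lambda;t,Y^k)\to G(\lambda;t,\phi)$ for all $\lambda$. The convergence
is uniform on $[-r,r]$ because $g$ is bounded. This is (b).

In (c), the concave function $\lambda y-G(\lambda;t,X)$ has a stationary
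point in $[-r,r]$.
\end{proof}

\noindent{\bf 2.} Write
\[
S_t(\lambda,X)=\int_0^t\lambda_s\,dX_s-\int_0^tG(\lambda_s;s,X)\,ds,
\qquad Z^n_t(\lambda)=e^{nS_t(\lambda,X^n)} .
\]
For $X=X^n$ and a bounded predictable process $\lambda$, the first integral
is stochastic. For a step function $\lambda$ it is a finite sum of
increments, and then $S_t(\lambda,X)$ is defined for every $X\in D$.

\begin{lemma}\label{mart}
Let $\lambda$ be bounded and predictable, and let $\tau$ be a bounded
stopping time. Then
\begin{equation}\label{ville}
\Ex Z^n_\tau(\lambda)\le1,\qquad
P\Big(\sup_tS_t(\lambda,X^n)>c\Big)\le e^{-nc}.
\end{equation}
If $X^{n*}_{\tau-}$ is bounded by a constant, then
$\Ex Z^n_\tau(\lambda)=1$.
\end{lemma}

\begin{proof}
By It\^o's formula, $Z=Z^n(\lambda)$ satisfies $Z_0=1$ and
\[
dZ_t=Z_{t-}\Big(\sqrt n\,\lambda_tb(t,X^n)\,dW^n_t
+\int_E\big(e^{\lambda_tf(t,X^n,u)}-1\big)[p^n-q^n](dt,du)\Big).
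\]
So $Z$ is a positive local martingale, hence a supermartingale. Optional
stopping and the maximal inequality give \eqref{ville}.

If $X^{n*}_{\tau-}$ is bounded, Lemma \ref{cum}(a) gives a constant $M$
such that $Z^n_\sigma(\lambda)^2\le MZ^n_\sigma(2\lambda)$ for all stopping
times $\sigma\le\tau$. Thus $\Ex Z_\sigma^2\le M$, and $Z$ stopped at
$\tau$ is a uniformly integrable martingale.
\end{proof}

\section{\bf Compactness. Upper bound}

\noindent{\bf 1.} Call a finite sum $\sum_i\ell_i\ind_{(s_i,t_i]}$ with
rational $\ell_i$ and rational $0\le s_i<t_i$ a \emph{test function}.
Enumerate the test functions as $\lambda^1,\lambda^2,\dots$, and for
$c\ge0$ put
\[
U_k(c)=\{X\in D:\ X_0=x,\ \ S_t(\lambda^j,X)\le c
\text{ for all }t\ge0\text{ and }j\le k\}.
\]
The following lemma involves no probability.

\begin{lemma}\label{compact}
Assume {\bf I} and {\bf II}. If $Y^k\in U_k(c)$ for every $k$, then a
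subsequence of $Y^k$ converges locally uniformly to a path $\phi$ with
$I(\phi)\le c$.
\end{lemma}

\begin{proof}
Let $T$ be a positive integer. Given rational $\theta>0$ and $s\in[0,T)$,
the test functions $\pm\theta\ind_{(s,T]}$ and Lemma \ref{cum}(a) show
that, for all large $k$,
\begin{equation}\label{incr}
\theta|Y^k_t-Y^k_s|\le c+(t-s)\,\Gamma_T\big(\theta(1+Y^{k*}_{t-})\big),
\qquad s\le t\le T.
\end{equation}

\emph{Step 1: boundedness.} Fix an integer $A\ge c+1$. Divide $[0,T]$ into
$m$ equal cells, of length $\Delta$ so small that $\Delta\Gamma_T(2A)<1$.
Let $[s,s+\Delta]$ be a cell, and suppose that $1+Y^{k*}_s\le R$ for some
integer $R$ and all large $k$. We claim that $1+Y^{k*}_{s+\Delta}\le2R$
for all large $k$.

Take $k$ so large that \eqref{incr} also holds with $\theta=A/R$. If the
claim fails for this $k$, right continuity gives a first time
$t\in(s,s+\Delta]$ with $1+|Y^k_t|\ge2R$. Then $1+Y^{k*}_{t-}\le2R$, so
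\[
|Y^k_t-Y^k_s|\le\frac RA\big(c+\Delta\Gamma_T(2A)\big)<R .
\]
Hence $1+|Y^k_t|<2R$, a contradiction.

Starting from $Y^k_0=x$ and using the claim $m$ times, we find a constant
$R_T$ with $1+Y^{k*}_T\le R_T$ for all large $k$.

\smallskip
\emph{Step 2: convergence.} By Step 1 and the diagonal method, we may pass
to a subsequence that converges at every rational time. Given
$\varepsilon>0$, choose a rational $\theta>c/\varepsilon$. Then divide
$[0,T]$ into equal cells of length $\Delta$ with
$c+\Delta\Gamma_T(\theta R_T)\le\theta\varepsilon$. By \eqref{incr}, for
all large $k$ and every cell $[s,s+\Delta]$,
\[
|Y^k_t-Y^k_s|\le\varepsilon,\qquad s\le t\le s+\Delta .
\]
Since $\varepsilon$ and $T$ are arbitrary, the subsequence is uniformly
Cauchy on every $[0,T]$. Its limit $\phi$ satisfies the same estimate, so
$\phi\in C$. Also $\phi_0=x$. Lemma \ref{cum}(b) and bounded convergence
now give
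\begin{equation}\label{dual}
S_T(\lambda,\phi)\le c\qquad\text{for every test function }\lambda .
\end{equation}

\emph{Step 3: the value of $I$.} Let $(s_i,t_i]$ be finitely many disjoint
subintervals of $[0,T]$ with rational ends. Applying \eqref{dual} to
$\theta\sum_i\operatorname{sign}(\phi_{t_i}-\phi_{s_i})\ind_{(s_i,t_i]}$,
we get
\[
\sum_i|\phi_{t_i}-\phi_{s_i}|\le\frac c\theta
+\frac{\Gamma_T(\theta R_T)}\theta\sum_i(t_i-s_i).
\]
By continuity this holds for arbitrary ends. As $\theta$ can be
arbitrarily large, $\phi$ is absolutely continuous on $[0,T]$. Thus
\eqref{dual} reads
\[
\int_0^T[\lambda_t\dot\phi_t-G(\lambda_t;t,\phi)]\,dt\le c .
\]
Every bounded Borel function on $[0,T]$ is an a.e.\ limit of uniformly
bounded test functions. By dominated convergence the inequality holds for
all bounded Borel $\lambda$. Enumerate the rationals as
$\ell_1=0,\ell_2,\dots$, and let $\lambda_t$ be the first maximizer of the
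integrand among $\ell_1,\dots,\ell_m$. Then
\[
\int_0^T\max_{i\le m}\,[\ell_i\dot\phi_t-G(\ell_i;t,\phi)]\,dt\le c .
\]
These integrands are nonnegative and increase to $H(\dot\phi_t;t,\phi)$.
Hence $I_T(\phi)\le c$ for every $T$.
\end{proof}

\noindent{\bf 2.} The upper bound follows at once, in a form valid for
every $n$.

\begin{theorem}\label{upper}
Assume {\bf I} and {\bf II}. Then the sets $\{I\le c\}$ are compact. If
$F\subset D$ is closed and $0\le c<\inf_FI$, there is an integer $k$ such
that
\[
P(X^n\in F)\le ke^{-nc}\qquad\text{for all }n .
\]
\end{theorem}

\begin{proof}
If $I(\phi)\le c$, then $S_t(\lambda^j,\phi)\le I_t(\phi)\le c$ by the
definition of $H$. So $\{I\le c\}\subset U_k(c)$ for every $k$, and Lemma
\ref{compact} shows that $\{I\le c\}$ is sequentially compact.

If $F$ met every $U_k(c)$, Lemma \ref{compact} would produce $\phi\in F$
with $I(\phi)\le c$. Therefore $F\cap U_k(c)=\varnothing$ for some $k$,
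and by \eqref{ville}
\[
P(X^n\in F)\le\sum_{j\le k}P\Big(\sup_tS_t(\lambda^j,X^n)>c\Big)
\le ke^{-nc}.\qedhere
\]
\end{proof}

\section{\bf Change of measure. Lower bound}

\noindent{\bf 1.} We first treat paths whose velocity can be produced by a
bounded tilt.

\begin{lemma}\label{tube}
Assume {\bf I} and {\bf II}. Let $\psi\in C$ be absolutely continuous on
$[0,T]$, with $\psi_0=x$. Suppose there are $r,\delta_0>0$ such that, for
every $X\in B_T(\psi,\delta_0)$,
\begin{equation}\label{reg}
g(-r;t,X)\le\dot\psi_t\le g(r;t,X)\qquad\text{for a.e. }t\le T.
\end{equation}
Then for every $\delta>0$
\[
\varliminf_n\frac1n\log P\big(X^n\in B_T(\psi,\delta)\big)\ge-I_T(\psi).
\]
\end{lemma}

\begin{proof}
For $\delta\le\delta_0$ put
\[
J(\delta)=\sup_{X\in B_T(\psi,\delta)}\int_0^TH(\dot\psi_t;t,X)\,dt .
\]
By \eqref{reg} and Lemma \ref{cum}(c), for $X\in B_T(\psi,\delta_0)$ and
a.e.\ $t\le T$,
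\[
|H(\dot\psi_t;t,X)-H(\dot\psi_t;t,\psi)|
\le\sup_{|\ell|\le r}|G(\ell;t,X)-G(\ell;t,\psi)| .
\]
By Lemma \ref{cum}(a) and (b), the right side tends to zero boundedly, for
a.e.\ $t$, along any sequence with $(X-\psi)^*_T\to0$. So
$J(\delta)\to I_T(\psi)$ as $\delta\to0$. Since the tube shrinks with
$\delta$, it is enough to find, for each $\delta\le\delta_0$, a $\kappa>0$
such that
\begin{equation}\label{goal}
P\big(X^n\in B_T(\psi,\delta)\big)\ge
(1-3e^{-n\kappa})\,e^{-n(r\delta+J(\delta))}\qquad\text{for all }n .
\end{equation}

Fix a Borel version of $\dot\psi$ on $[0,T]$, and for $t\le T$ define
\begin{gather*}
\tau=T\wedge\inf\{s:|X^n_s-\psi_s|>\delta\},\\
\lambda_t=r\wedge\inf\{\ell\ge-r:\ g(\ell;t,X^n)\ge\dot\psi_t\},
\end{gather*}
with $\inf\varnothing=\infty$. The process $\lambda$ is predictable,
because $\{\lambda_t\le\ell\}=\{g(\ell;t,X^n)\ge\dot\psi_t\}$ for
$-r\le\ell<r$. The path that equals $X^n$ on $[0,\tau)$ and $\psi$
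afterwards lies in $B_T(\psi,\delta)$, and it gives the same coefficients
as $X^n$ before $\tau$. Applying \eqref{reg} to that path, we obtain
\begin{equation}\label{feedback}
g(\lambda_t;t,X^n)=\dot\psi_t\qquad\text{for a.e. }t<\tau .
\end{equation}
By Lemma \ref{mart}, $dQ=Z^n_\tau(\lambda)\,dP$ defines a probability
measure.

For a predictable $\nu$ with $|\nu|\le1$, write
$\xi(\nu)=\int_0^\tau\nu_t\,d(X^n_t-\psi_t)$. Let $L$ bound
$G''_{\lambda\lambda}(\ell;t,X)$ for $|\ell|\le r+1$, $t\le T$ and
$X^*_{t-}\le\psi^*_T+\delta_0$. For $0<\eta\le1$, Taylor's formula and
\eqref{feedback} give
\[
G(\lambda_t+\eta\nu_t;t,X^n)\le G(\lambda_t;t,X^n)
+\eta\nu_t\dot\psi_t+L\eta^2\qquad\text{for a.e. }t<\tau .
\]
Integrating, we find
\[
S_\tau(\lambda+\eta\nu,X^n)\ge S_\tau(\lambda,X^n)+\eta\,\xi(\nu)-LT\eta^2 .
\]
Choose $\eta$ so small that $\kappa=\eta\delta-LT\eta^2>0$. It does not
depend on $n$. On the event $\{\xi(\nu)\ge\delta\}$ we have
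$Z^n_\tau(\lambda)\le e^{-n\kappa}Z^n_\tau(\lambda+\eta\nu)$. Hence, by
\eqref{ville},
\[
Q(\xi(\nu)\ge\delta)\le e^{-n\kappa}.
\]
Taking $\nu=1$, $\nu=-1$ and $\nu=\lambda/r$, we see that the event
\[
V=\{|X^n_\tau-\psi_\tau|<\delta,\ \ \xi(\lambda/r)<\delta\}
\]
has $Q(V)\ge1-3e^{-n\kappa}$.

If $\tau<T$, right continuity gives $|X^n_\tau-\psi_\tau|\ge\delta$. So on
$V$ we have $\tau=T$ and $X^n\in B_T(\psi,\delta)$, and therefore
\[
S_\tau(\lambda,X^n)=r\,\xi(\lambda/r)
+\int_0^T[\lambda_t\dot\psi_t-G(\lambda_t;t,X^n)]\,dt
\le r\delta+J(\delta).
\]
Thus $Q(V)\le e^{n(r\delta+J(\delta))}P(V)$, which proves \eqref{goal}.
\end{proof}

\noindent{\bf 2.} Condition {\bf IV} serves only to pass to unbounded
velocities.

\begin{theorem}\label{lower}
Assume {\bf I} and {\bf II}. Let $I(\phi)<\infty$, and let {\bf III} and
{\bf IV} hold for the pair $(T,\phi)$. Then for every $\delta>0$
\[
\varliminf_n\frac1n\log P\big(X^n\in B_T(\phi,\delta)\big)\ge-I_T(\phi).
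\]
\end{theorem}

\begin{proof}
We may assume $\delta\le\gamma$. Since $\dot\phi$ is integrable on
$[0,T]$, we have $(\phi^N-\phi)^*_T\to0$. So
$B_T(\phi^N,\delta/2)\subset B_T(\phi,\delta)$ for large $N$, and we
consider only such $N$. By \eqref{steep}, Lemma \ref{tube} applies to
$\psi=\phi^N$ with $r=r_N$ and $\delta_0=\delta/2$. The lower limit is
therefore at least $-I_T(\phi^N)$, and it remains to show that
$I_T(\phi^N)\to I_T(\phi)$.

Fix $t\le T$ outside a null set, and an integer $M\ge|\dot\phi_t|$. For
$N\ge M$ we have $\dot\phi^N_t=\dot\phi_t$. By \eqref{steep} and Lemma
\ref{cum}(c), both $H(\dot\phi_t;t,\phi^N)$ and $H(\dot\phi_t;t,\phi)$ are
maxima over $|\lambda|\le r_M$. Lemma \ref{cum}(b) then gives
\[
H(\dot\phi^N_t;t,\phi^N)\to H(\dot\phi_t;t,\phi).
\]
Further, $\dot\phi^N_t$ equals either $\dot\phi_t$ or $0$, and
$H(0;t,\phi^N)$ is a maximum over $|\lambda|\le r_1$. Hence
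\[
0\le H(\dot\phi^N_t;t,\phi^N)\le\sup_{N'}H(\dot\phi_t;t,\phi^{N'})
+\Gamma_T\big(r_1(1+\phi^*_T+\gamma)\big).
\]
The right side is integrable by {\bf IV}, and dominated convergence
finishes the proof.
\end{proof}

\section{\bf Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} gives the compactness of the level sets and, on
letting $c\uparrow\inf_FI$, the upper bound. (The bound is trivial when
$\inf_FI=0$.) Let $O$ be open, and let $\phi\in O$ with $I(\phi)<\infty$.
For some $\delta>0$ and all large $T$ we have $B_T(\phi,\delta)\subset O$.
Theorem \ref{lower} gives
\begin{equation}\label{final}
\varliminf_n\frac1n\log P(X^n\in O)\ge-I_T(\phi)\ge-I(\phi).
\end{equation}
Taking the supremum over $\phi\in O$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Only \eqref{final} used condition {\bf III}. If $\phi\ne\psi$, the two
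paths differ on $[0,T]$ for all large $T$, so \eqref{final} is proved as
before. For $\phi=\psi$, equation \eqref{ode} gives, for a.e.\ $t$,
\[
H(\dot\psi_t;t,\psi)=\sup_\lambda\int_E\big(1-e^{\lambda f(t,\psi,u)}\big)
q(du)=q(E).
\]
If $q(E)>0$, then $I(\psi)=\infty$ and there is nothing to prove. If
$q(E)=0$, then $X^n$ solves \eqref{ode}. So $X^n=\psi$ almost surely, and
$P(X^n\in O)=1$.
\end{proof}

\noindent{\it Remark 1.} The proofs use only locally uniform convergence.
The bounds therefore hold for all measurable sets that are closed or open
in that topology. Restricting time to $[0,T]$, with rational multiples of
$T$ as the break points of the test functions, the proof of Theorem
\ref{main} gives the principle in $D_{[0,T]}$ with rate function $I_T$.

\medskip
\noindent{\it Remark 2.} The hypothesis of Theorem \ref{poisson}, which
follows \cite{LP}, is very restrictive when read literally. In that
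setting $g$ is bounded below in $\lambda$, so $g=y$ cannot be solved for
all $y$. Lemma \ref{tube} does not ask for this, and can be applied
directly. For example, for the scaled Poisson process ($b=0$,
$a=f=q(E)=1$) we have $g=e^\lambda$ and $H(y)=y\log y-y+1$ for $y\ge0$.
If $I(\phi)<\infty$, the paths starting at $x$ with derivatives
$(\dot\phi\vee N^{-1})\wedge N$, $N\ge2$, converge to $\phi$ uniformly on
$[0,T]$. They satisfy \eqref{reg} with $r=\log N$, and their values of
$I_T$ do not exceed $I_T(\phi)$. So \eqref{final} holds for this process
too.

\begin{thebibliography}{99}

\bibitem{dA1} A. de Acosta, A general non-convex large deviation result
with applications to stochastic equations, \emph{Probab. Theory Related
Fields} {\bf 118} (2000), 483--521.

\bibitem{dA2} A. de Acosta, A general nonconvex large deviation result II,
\emph{Ann. Probab.} {\bf 32} (2004), 1873--1901.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational
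representations for continuous time processes, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} {\bf 47} (2011), 725--747.

\bibitem{CF} A. Chiarini and M. Fischer, On large deviations for small
noise It\^o processes, \emph{Adv. in Appl. Probab.} {\bf 46} (2014),
1126--1147; arXiv:1212.3223.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques
and Applications}, 2nd ed., Springer, 1998.

\bibitem{DEW} P. Dupuis, R. S. Ellis and A. Weiss, Large deviations for
Markov processes with discontinuous statistics, I: General upper bounds,
\emph{Ann. Probab.} {\bf 19} (1991), 1280--1297.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations
of Dynamical Systems}, Springer, 1984.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for
Stochastic Processes}, Springer, 1987.

\bibitem{LP} R. Sh. Liptser and A. A. Pukhalskii, Limit theorems on large
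deviations for semimartingales, \emph{Stochastics Stochastics Rep.}
{\bf 38} (1992), 201--249; arXiv:math/0510028.

\bibitem{M} M. Mariani, A $\Gamma$-convergence approach to large
deviations, arXiv:1204.0640.

\bibitem{P01} A. Puhalskii, \emph{Large Deviations and Idempotent
Probability}, Chapman \& Hall/CRC, 2001.

\bibitem{P04} A. A. Puhalskii, On some degenerate large deviation
problems, \emph{Electron. J. Probab.} {\bf 9} (2004), 862--886.

\end{thebibliography}
\end{document}
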